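\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\St}{\mathcal{P}}
\newcommand{\map}{\operatorname{Map}}

\title[Classifying spaces of gauge groups over $S^4$]{The odd primary cohomology of the classifying spaces of gauge groups over $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g_k$ be the gauge group of the principal $G$-bundle of degree $k$ over $S^4$. For $G=SU(2)$ we determine the mod-$p$ cohomology of $B\g_k$ as an $H^*(BG)$-module, in all degrees, for every $k$ and every odd prime $p$. For any $p$-regular simple Lie group $G$ we identify it with the cohomology of an explicit Koszul complex in degrees less than $2p(p-1)-2$. These results replace a tensor product formula of Kishimoto and Theriault, which we show to be incorrect.
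\end{abstract}

\maketitle

\section{Introduction}

The \emph{gauge group} of a principal $G$-bundle is the topological group of bundle automorphisms that fix the base. Its classifying space is the homotopy quotient of the space of connections, so cohomology classes of the classifying space are characteristic classes for families of connections. This is the reason for wanting to know them when the base is a $4$-manifold.

Few calculations with finite coefficients are available. Masbaum \cite{Ma} studied $SU(2)$-bundles over certain $4$-complexes, and there are partial results of Choi \cite{C}, Theriault \cite{Th} and Phuc \cite{P}. Over $S^2$ more is known, by work of Takeda \cite{Ta}, Minowa \cite{Mi} and Kameko \cite{Ka}. Over $S^4$ at odd primes, the most general statements we know of are those of Kishimoto and Theriault \cite{KT}, which this paper corrects and extends.

Let $G$ be a compact simply-connected simple Lie group of type $(n_1,\ldots,n_l)$. That is, $H^*(BG;\mathbb{Q})$ has generators in degrees $2n_i$, where $2=n_1<n_2\le\cdots\le n_l$. Write $\g_k$ for the gauge group of the $G$-bundle over $S^4$ classified by $k\in\Z\cong\pi_4(BG)$. By \cite{AB,G} we may identify $B\g_k$ with the component $\map_k(S^4,BG)$. Evaluation at the basepoint gives a fibration
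\begin{equation}\label{fib}
F\to B\g_k\xrightarrow{ev}BG,\qquad F=\Omega^4_kBG\simeq\Omega^3G\langle3\rangle.
\end{equation}
Throughout, $p$ is an odd prime and coefficients are in $\F=\Z/p\Z$.

Theorem 1.1 of \cite{KT} asserts that if $n_l<p-1$ then
\begin{equation}\label{claim}
H_*(B\g_k)\cong H_*(BG)\otimes H_*(\Omega^3G\langle3\rangle).
\end{equation}
This cannot hold. Take $G=SU(2)$ and let $y=c_2$. The universal bundle over $S^4\times B\g_k$ has second Chern class $y+k\epsilon$, where $\epsilon$ generates $H^4(S^4)$. Pulling back $\St^1y=\pm2y^{(p+1)/2}$ and comparing coefficients of $\epsilon$ gives
\begin{equation}\label{first}
k\,y^{(p-1)/2}=0\quad\text{in }H^*(B\g_k).
\end{equation}
So if $p\nmid k$, the Serre spectral sequence of \eqref{fib} has a nonzero differential, and the two sides of \eqref{claim} have different dimensions. Obstructions of this kind are not new: a $K$-theoretic version was used by Tsukuda \cite{Tk} and Tsutaya \cite{Ty} to distinguish the homotopy types of the spaces $B\g_k$ (see also \cite{Ma}).

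The error in \cite{KT} is in Lemma 4.3. Its proof shows that a certain class is nonzero in $H_*(\g_k)$, but the transgression used there takes values in a quotient of $H_*(\g_k)$.

Our first result says what should replace \eqref{claim}. Suppose only that $n_l\le p$, so that $G$ is $p$-regular. Then $R=H^*(BG)=\F[y_1,\ldots,y_l]$ with $|y_i|=2n_i$, and we choose $y_1$ to have value $1$ on $1\in\pi_4(BG)$. Let
\[
A=R[z_2,\ldots,z_l,\,u_2,\ldots,u_l,\,v_1,\ldots,v_l],
\]
where $|z_i|=2n_i-4$, $|u_i|=p(2n_i-4)$ and $|v_i|=2p(n_i-1)-2$. Put $z_1=k\in\F$, and define
\[
f_i=\sum_{j=1}^l\frac{\partial(\St^{n_i-1}y_i)}{\partial y_j}z_j\quad(i\ge1),\qquad
g_i=z_i^p-\sum_{j=1}^l\frac{\partial(\St^{n_i-2}y_i)}{\partial y_j}z_j\quad(i\ge2).
\]
Let $\K_k=A\otimes\Lambda(\rho_1,\ldots,\rho_l,\theta_2,\ldots,\theta_l)$ be the Koszul complex with $d\rho_i=f_i$ and $d\theta_i=g_i$.

\begin{theorem}\label{general}
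If $n_l\le p$ then for every $k$ there is a map of $H^*(BG)$-modules
\[
H^*(\K_k)\to H^*(B\g_k)
\]
which is bijective in degrees less than $2p(p-1)-2$.
\end{theorem}

For $G=SU(2)$, the structure group of Donaldson theory, we obtain the answer in all degrees. Here $R=\F[y]$ with $|y|=4$. For $j,s\ge0$ put $m(j,s)=2p^s(p^j-1)$, and define $e(j,s)$ by
\[
2e(j,s)=\begin{cases}
p^{s+1}-1&j=0,\\
(p-2)p^j+1&s=0,\\
(p-1)p^{j+s}&j,s\ge1.
\end{cases}
\]
Writing $m=m(j,s)$ and $e=e(j,s)$, define for $r\ge1$
\[
\pi^r_{j,s}(q)=\begin{cases}
\dfrac{(1+q^m+\cdots+q^{(p-1)m})(1+q^{m+4e-1})}{1-q^{p(m+4e)-2}}&j\ge1\text{ and }r\le e,\\[2ex]
1&r>(p-1)e,\\[1ex]
\dfrac{1+q^{pm+4e-1}}{1-q^{p(m+4e)-2}}&\text{otherwise.}
\end{cases}
\]
Let $\nu(k)$ be the $p$-adic valuation of $k$, and let $h(k)=(p^{\nu(k)+1}-1)/2$, with $h(0)=\infty$. Set
\begin{equation}\label{Pi}
\Pi_r(q)=\begin{cases}\prod_{j,s\ge0}\pi^r_{j,s}(q)&r\le h(k),\\0&r>h(k),\end{cases}
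\end{equation}
and
\begin{equation}\label{mu}
\mu_r(q)=\sum_{n\ge0}\mu_{r,n}q^n=\frac{\Pi_r(q)-\Pi_{r+1}(q)}{1+q^{4r-1}}.
\end{equation}

\begin{theorem}\label{SU2}
Let $G=SU(2)$ and let $p$ be any odd prime. If $k\ne0$ then there is an isomorphism of graded $R$-modules
\[
H^*(B\g_k)\cong\bigoplus_{r\ge1,\ n\ge0}\bigl(\Sigma^nR/(y^r)\bigr)^{\oplus\mu_{r,n}}.
\]
If $k=0$ then the same holds with one additional summand $R$.
\end{theorem}

For example, if $p\nmid k$ then only $r=(p-1)/2$ contributes, and the Poincar\'e series is
\[
P_q(B\g_k)=\frac{1-q^{2p-2}}{(1-q^4)(1+q^{2p-3})}\,P_q(\Omega^3S^3\langle3\rangle).
\]
At $p=3$ this recovers \cite[Theorem 1.2]{KT}, which is not affected by the error above. Theorem \ref{SU2} also settles the case $p=3$, $3\mid k$, left open in \cite{KT}. It shows that the Betti numbers of $B\g_k$ detect the exact power of $p$ dividing $k$.

\begin{corollary}\label{valuation}
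Let $G=SU(2)$. Then $y^n=0$ in $H^*(B\g_k)$ if and only if $n\ge h(k)$. The graded vector spaces $H_*(B\g_k)$ and $H_*(B\g_{k'})$ are isomorphic if and only if $\nu(k)=\nu(k')$.
\end{corollary}

The two theorems also determine exactly how much of \eqref{claim} is true.

\begin{corollary}\label{failure}
If $n_l<p$ then \eqref{claim} fails for every $k$. The least degree in which the two sides have different dimensions is $2p(p-1)-2$ if $G=SU(2)$ and $p\mid k$, and is $2p-3$ otherwise.
\end{corollary}

The first case shows that the bound in Theorem \ref{general} cannot be raised in general. For groups of rank at least two, we do not determine the cohomology beyond that bound.

The relations $f_i$ and $g_i$ come from the instability of Steenrod operations. To prove Theorem \ref{general} we realize them on cochains, using a formality theorem of Horel \cite{H}. To prove Theorem \ref{SU2} we treat all $k$ at once, so that the equivariant chains on $\Omega^4BG$ form an $E_4$-algebra. Every differential in its Bockstein spectral sequence is then deduced from \eqref{first} by Dyer--Lashof operations. The idea of propagating differentials in this way is taken from the Kudo transgression theorem \cite[Theorem 3.4]{May} and from the work of Bruner and Rognes \cite{BR} on circle actions.

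\section{Bockstein spectral sequence}

We work in the derived $\infty$-category of $\F$, and tensor products are derived. In this section the grading is homological, so cochains lie in nonpositive degrees. The following is a case of \cite[Theorem 3.5]{H}.

\begin{theorem}[Horel]\label{formal}
Let $A$ be a polynomial algebra on finitely many generators of even degree, and let $C$ be an $E_2$-algebra whose homology is even and of finite type. Then every algebra map $A\to H_*(C)$ is induced by a map of $E_2$-algebras $A\to C$.
\end{theorem}

We use Cohen's description of the homology of free $E_n$-algebras \cite[Chapter III]{CLM}; see \cite[Section 16]{GKR} for the version for chain complexes. If $u$ is a class of degree $2m$ or $2m-1$ in a possibly nonunital $E_4$-algebra, put
\[
\kappa u=Q^mu,\qquad\xi u=Q^{m+1}u.
\]
For even $u$ we have $\kappa u=u^p$, and for odd $u$ the class $\xi u$ is Cohen's top operation. Let $D_n(V)=C_*(\mathcal{C}_n(p))\otimes_{\Sigma_p}V^{\otimes p}$, where $\mathcal{C}_n$ is the little $n$-cubes operad.

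The Browder bracket $[u,u]$ vanishes for odd $u$. For even $u$ it contributes only the odd class $u^{p-2}[u,u]$ to $H_*(D_4(\F u))$. So Cohen's theorem gives the following.

\begin{itemize}
\item[(C1)] The homology of the free $E_4$-algebra on one odd class injects into that of the free $E_\infty$-algebra.
\item[(C2)] For even $u$, the map $H_*(D_4(\F u))\to H_*(D_\infty(\F u))$ is injective in even degrees.
\end{itemize}

For the rest of this section $G=SU(2)$ and $\B=C^*(BG)$. Let $\Fr$ be the free $E_4$-$\B$-algebra on a class $a$ of odd degree. It is the tensor product of $\B$ with the free $E_4$-algebra on $a$, so $H_*(\Fr)$ is a free $\F[y]$-module.

\begin{lemma}\label{Cartan}
The operations $\kappa$ and $\xi$ are additive on $H_{\mathrm{odd}}(\Fr)$. For $f\in H_*(\B)$ and $u\in H_{\mathrm{odd}}(\Fr)$,
\[
\kappa(fu)=f^p\kappa u,\qquad\xi(fu)=f^p\xi u+(\xi f)\kappa u,\qquad\xi\kappa u=0.
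\]
\end{lemma}

\begin{proof}
By (C1) we may calculate in the free $E_\infty$-$\B$-algebra on $a$, where the operations are additive. The first two identities are the Cartan formula, since $Q^iv=0$ for $2i<|v|$. The third is the Adem relation $Q^{mp+1}Q^m=0$.
\end{proof}

By Theorem \ref{formal}, $\B\simeq\F[y]$ as $E_2$-algebras. We model each $\B$-module $L$ by a cofibrant differential graded $\F[y]$-module, and call $\overline L=L\otimes_\B\F=L/y$ its \emph{reduction}. The $y$-Bockstein spectral sequence of $L$ has $E^1=H_*(\overline L)$, and $d^r$ raises degree by $4r-1$. If $L$ is a $\B$-algebra then the model may be taken to be a differential graded $\F[y]$-algebra, so each $d^r$ is a derivation.

For $x,w\in H_*(\overline L)$ write $x\Rightarrow_rw$ if there are $X,X'\in L$ with $dX=y^rX'$ whose reductions represent $x$ and $w$, up to nonzero scalars. Equivalently, $x$ and $w$ are the reductions of the two cells under a map from a shifted cone of $y^r\colon\B\to\B$ to $L$. In this case $w$ is a permanent cycle, $x$ survives to $E^r$, and $d^rx=w$ up to a nonzero scalar.

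\begin{lemma}\label{Kudo}
Let $L$ be an $E_4$-$\B$-algebra. If $x$ is even and $x\Rightarrow_rw$, then
\[
x^{p-1}w\Rightarrow_{(p-1)r}\beta\kappa w.
\]
\end{lemma}

\begin{proof}
We use a universal example. Let $U$ be the free $E_\infty$-algebra on a class $f$ of degree $-4r$. Let $V$ be the $U$-module with two cells $w,x$ and $dx=fw$. Give $f$ and $x$ weight $1$, and $w$ weight $0$. Let $D$ be the extended power $D_4(V)$ formed over $U$, and let $b=\beta\kappa w\in H_*(D)$.

Map $U$ to $\B$ by $f\mapsto y^r$. The hypothesis gives a map $V\otimes_U\B\to L$, and hence a map $D\otimes_U\B\to L$. So it suffices to find a null homotopy of $f^{p-1}b$ in $D$ whose image in $D\otimes_U\F$ represents a nonzero multiple of $x^{p-1}w$. This concerns only weights less than $p$, where $U\to\F[f]$ is an equivalence. We may therefore replace $U$ by the strictly commutative algebra $\F[f]$. After shifting degrees by even amounts, we may also assume $|f|=|x|=0$ and $|w|=-1$. Then $|b|=-2$.

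Let $D^i$ be the weight $i$ part of $D$. The quotient $\overline D^i=D^i/fD^{i-1}$ is spanned by words with exactly $i$ letters $x$, so it lies in degrees at least $i-p$. The complex $D^p$ is acyclic, since setting $f=1$ identifies it with the extended power of an acyclic complex. Thus
\[
H_{-2}(D^{p-1})\cong H_{-1}(\overline D^p)=0,
\]
and $f^{p-1}b=dZ$ for some $Z\in D^{p-1}$. The class of $Z$ in $H_{-1}(\overline D^{p-1})$ is a multiple of the generator $x^{p-1}w$.

If this multiple were zero then $f^{p-2}b$ would be a boundary in $D^{p-2}$. The same would then hold with $D_\infty$ in place of $D_4$. But for $D_\infty$ and $1\le i\le p-2$, the homology of $\overline D^i$ is a shift of
\[
H_*(\Sigma_i\times\Sigma_{p-i};1\otimes\mathrm{sgn})=0.
\]
So for $D_\infty$ the map $f^{p-2}\colon D^0\to D^{p-2}$ is an equivalence. As $b\ne0$ in $H_*(D_\infty(\F w))$, this is a contradiction.
\end{proof}

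Now let $\psi\colon\Fr\to L$ be a map of $E_4$-$\B$-algebras. As a module, $\Fr$ is modelled by $H_*(\Fr)$ with zero differential. For $u\in yH_{\mathrm{odd}}(\Fr)$, say that $x\in H_*(\overline L)$ \emph{bounds} $u$ if $\psi(u)=dX$ for some $X$ whose reduction represents $x$. Note that if $x$ bounds $u$ and $x'$ bounds $u'$, then $x$ bounds $u\pm y^iu'$ for $i\ge1$, whenever the degrees match.

\begin{lemma}\label{bounds}
If $x$ bounds $u$ then, up to sign, $x^p$ bounds $\kappa u$ and $\xi x$ bounds $\xi u$.
\end{lemma}

\begin{proof}
Let $I$ be the fiber of $\psi$, and let $\partial\colon\Sigma^{-1}\overline L\to\overline I$ be the connecting map. We claim that $x$ bounds $u$ if and only if $u$ lifts to a class $\tilde u\in H_*(I)$ with reduction $\partial x$. Indeed, a lift is represented by a pair $(u,X)$ with $dX=\psi(u)$, and its reduction is $\partial[\overline X]$. If this equals $\partial x$, then $[\overline X]-x$ is the reduction of $\psi(v)$ for some $v\in H_*(\Fr)$. We may then replace $X$ by $X-\psi(v)$.

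The maps $I\to\Fr$, $I\to\overline I$ and $\partial$ are maps of nonunital $E_4$-algebras. The operations on the loop object $\Sigma^{-1}\overline L$ are defined through the natural map $D_4(\Sigma^{-1}\overline L)\to\Sigma^{-1}D_4(\overline L)$. By (C2) and the stability of the $Q^i$ for $E_\infty$-algebras,
\[
\kappa\partial x=\pm\partial(x^p),\qquad\xi\partial x=\pm\partial(\xi x).
\]
The classes $\kappa u$ and $\xi u$ reduce to zero because $u$ does. So $\kappa\tilde u$ and $\xi\tilde u$ are the required lifts.
\end{proof}

Finally, we relate the spectral sequence to cohomology. For a $G$-space $Y$ with homology of finite type, let $L(Y)=C_*(Y)^{hG}$.

\begin{lemma}\label{read}
The reduction of $L(Y)$ is $C_*(Y)$. Let $\Pi_r$ be the Poincar\'e series of the page $E^r$ for $L(Y)$, and define $\mu_{r,n}$ by \eqref{mu}. Then $H^*(Y_{hG})$ is the direct sum of $\mu_{r,n}$ copies of $\Sigma^nR/(y^r)$ for each $r$ and $n$, and a free module whose generators have Poincar\'e series $\lim_r\Pi_r$.
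\end{lemma}

\begin{proof}
For any complex $V$ with $G$-action, the Gysin sequence shows that $V^{hG}\otimes_\B\F\to V$ is an equivalence. This gives the first assertion. It also shows that the pairing of chains with cochains induces a map
\[
L(Y)\to\operatorname{Hom}_\B(C^*(Y_{hG}),\B)
\]
which is an equivalence after reduction. Hence it is an isomorphism on Bockstein spectral sequences.

A bounded below graded $R$-module of finite type is a direct sum of cyclic modules, and a differential graded $\F[y]$-module is determined by its homology. The dual of $\Sigma^nR/(y^r)$ has cells $X,X'$ in degrees $n$ and $n+4r-1$, with $dX=y^rX'$. It contributes $q^n(1+q^{4r-1})$ to $\Pi_1,\ldots,\Pi_r$ and nothing to later pages. The dual of $\Sigma^nR$ contributes $q^n$ to every page.
\end{proof}

\section{The mod-$p$ homology of triple loop spaces of spheres}

By \cite[Chapter III]{CLM}, for $m\ge1$ the algebra $H_*(\Omega^3S^{2m+1})$ is free graded commutative on
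\begin{equation}\label{gens}
c_j=\xi^jc_0,\qquad\kappa^s\beta c_{j+1},\qquad\beta\kappa^{s+1}\beta c_{j+1}\qquad(j,s\ge0).
\end{equation}
These have degrees $2mp^j-2$, $2p^s(mp^{j+1}-1)-1$ and $2p^{s+1}(mp^{j+1}-1)-2$ respectively, and they need only the $E_3$-structure. When $m=1$, the class $c_0$ is that of the degree one component, and it is inverted.

The generators of positive degree are primitive, after translation to the identity component when $m=1$. Up to nonzero scalars, $c_j$ doubly suspends to the $p^j$-th power of the generator of $H_*(\Omega S^{2m+1})$. The class $\beta c_1$ suspends to a generator of $H_{2mp-2}(\Omega^2S^{2m+1})\cong\F$.

We need two further facts. Maps are treated as inclusions when forming relative cohomology. We write $\delta$ for the coboundary and $\sigma$ for the cohomology suspension.

\begin{lemma}\label{transpotence}
Let $\Omega S^{2m+1}\to K(\F,2m)$ classify a generator, and let
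\[
\zeta\in H^{2mp}(K(\F,2m),\Omega S^{2m+1})
\]
be the unique lift of $\iota^p$. Then $\sigma^2\zeta=\delta\alpha$ for a class $\alpha\in H^{2mp-3}(\Omega^3S^{2m+1})$ which is nonzero on every translate of $\beta c_1$.
\end{lemma}

\begin{proof}
Let $Z$ be the homotopy fiber of $\iota^p\colon K(\F,2m)\to K(\F,2mp)$. The class $\zeta$ determines a lift $\lambda\colon\Omega S^{2m+1}\to Z$. Since $\sigma(\iota^p)=0$, we have
\[
\Omega Z\simeq K(\F,2m-1)\times K(\F,2mp-2).
\]
Let $\omega$ be the pullback by $\Omega\lambda$ of the fundamental class of the second factor. Then $\delta\omega=\pm\sigma\zeta$.

Consider the bar cycle $[\iota^{p-1}|\iota]$ in the Eilenberg--Moore spectral sequence for $\Omega Z$. It is a permanent cycle, as it has bar length two. Its image in the spectral sequence for $\Omega^2S^{2m+1}$ is nonzero at $E_2$, because $H^*(\Omega S^{2m+1})$ is a divided power algebra. The latter spectral sequence collapses, by comparison with the known Poincar\'e series of $\Omega^2S^{2m+1}$. So $(\Omega\lambda)^*\ne0$ in degree $2mp-2$.

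The fundamental class of $K(\F,2m-1)$ pulls back to the double suspension of a class on a sphere. This has square zero and is annihilated by all Steenrod operations of positive degree. Thus the first factor contributes nothing in degree $2mp-2$, and so $\omega\ne0$. Take $\alpha=\pm\sigma\omega$. It is nonzero on $\beta c_1$, and it is translation invariant because it is primitive.
\end{proof}

Let $Y=\Omega^4BSU(2)\simeq\Omega^3S^3$, with components $Y_k$ and with its $E_4$-structure.

\begin{lemma}\label{newgens}
Let $a$ generate $H_{2p-3}(Y_1)$, and put $a_{j,s}=\kappa^s\xi^ja$. Then
\[
H_*(Y)=\F[c_0^{\pm1},c_1,c_2,\ldots]\otimes\bigotimes_{j,s\ge0}\Lambda(a_{j,s})\otimes\F[\beta\kappa a_{j,s}].
\]
\end{lemma}

\begin{proof}
Let $J$ be the ideal of elements of positive degree. The class $a_{j,s}$ has the same degree as $\kappa^s\beta c_{j+1}$, and the generators \eqref{gens} have distinct degrees. The derivations $\beta$ and $\St^1_*$ preserve $J^2$. So it suffices to show that $a_{j,s}\notin J^2$.

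On odd classes $\kappa$ is additive, and $\kappa(vu)=v^p\kappa u$ for $v$ even and $u$ odd. By \eqref{gens}, $\kappa$ therefore carries odd indecomposables to odd indecomposables. It remains to treat the classes $\xi^ja$.

Since $Y_1$ is $p$-locally $(2p-4)$-connected, $a$ is spherical. So $a$ is carried by a map from the free $E_4$-ring spectrum on $S^{2p-3}$ to $\Sigma^\infty_+Y$. By (C1), the Nishida relation $\St^1_*Q^i=(i-1)Q^{i-1}$ applies to the classes $\xi^ja$. Taking $i=p^{j+1}$ gives
\[
\St^1_*\xi^{j+1}a=-\kappa\xi^ja.
\]
Thus $\xi^{j+1}a$ is indecomposable if $\xi^ja$ is, and the lemma follows by induction.
\end{proof}

\section{The proof of Theorem \ref{general}}

Assume $n_l\le p$, and return to cohomological grading. Put
\[
N=2p(p-1)-2,\qquad m_i=n_i-1,\qquad\phi_{ij}=\partial(\St^{m_i}y_i)/\partial y_j.
\]
Since $n_l\le p$, all the partial derivatives occurring in $f_i$ and $g_i$ have positive degree. Choose a $p$-equivalence $\prod_iS^{2m_i+1}\to G$ which is an isomorphism on $\pi_3$, and for which the spheres are dual to the classes $\sigma y_i$. We use it to identify the homology of the iterated loop spaces of $G$ with that of the product.

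For $d=2,4$, define $\sigma_d\colon R\to H^{*-d}(\map(S^d,BG))$ by pulling back along the evaluation map and taking the slant product with $[S^d]$. This is a derivation which commutes with Steenrod operations. For $d=2$ it is Takeda's free double suspension \cite{Ta}. Let $\M=\map(S^2,BG)$, and put
\[
x_i=\sigma_2y_i\in H^{2m_i}(\M),\qquad z_i=\sigma_4y_i\in H^{2m_i-2}(B\g_k).
\]
In particular $z_1=k$.

\begin{lemma}\label{relations}
We have $x_i^p=\sum_j\phi_{ij}x_j$ in $H^*(\M)$. The elements $f_i$ and $g_i$ vanish in $H^*(B\g_k)$.
\end{lemma}

\begin{proof}
By instability, $\St^{m_i}x_i=x_i^p$, $\St^{m_i}z_i=0$ and $\St^{m_i-1}z_i=z_i^p$. Now use $\St^n\sigma_dy_i=\sigma_d\St^ny_i$ and the chain rule.
\end{proof}

Next we construct $u_i$ and $v_i$. Regard $BG\subset\M$ as the space of constant maps, and define
\[
\gamma\colon S^2\times B\g_k\to\M,\qquad\gamma(a,f)(b)=f(a\wedge b).
\]
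This is a map over $BG$, and it induces a map $S^2\wedge(B\g_k)_+\to\M/BG$. For any cohomology theory $\mathsf h$ we obtain $\tau\colon\mathsf h^n(\M,BG)\to\mathsf h^{n-2}(B\g_k)$, which restricts on fibers to the double suspension. The classes $x_i$ vanish on $BG$, and $\tau x_i=z_i$.

The $p$-local cohomology groups of $BG$ and $\Omega G$ are even and torsion free. Hence $H^*(\M)\to H^*(\Omega G)$ is onto, and every class in $H^*(\M,BG)$ lifts to Brown--Peterson cohomology. Choose $x_i'\in H^{2m_ip}(\M,BG)$ restricting to the $p$-th divided power of the generator on the factor $\Omega S^{2m_i+1}$. Lift $x_2,\ldots,x_l,x_1',\ldots,x_l'$ to $BP^*(\M,BG)$ and apply $\tau$. This gives a map
\[
B\g_k\to W=\prod_{i=2}^l\underline{BP}_{2m_i-2}\times\prod_{i=1}^l\underline{BP}_{2m_ip-2},
\]
where $\underline{BP}_n=\Omega^\infty\Sigma^nBP$. On $F$ it is the restriction of a double loop map $\Omega^3G\to W$.

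By Wilson \cite{W}, for $n>0$ the Pontryagin algebra $H_*(\underline{BP}_{2n})$ is a polynomial algebra of finite type on even generators. Let $z_i,v_i\in H^*(W)$ be the fundamental classes of the factors. Choose $u_i\in H^{p(2m_i-2)}(\underline{BP}_{2m_i-2})$ with value $1$ on the $p$-th power of the bottom homology class. Writing $A=R\otimes A'$ with $A'=\F[z_i,u_i,v_i]$, we now have algebra maps $A'\to H^*(W)$ and $A\to H^*(BG\times W)\to H^*(B\g_k)$.

Let $\alpha_i\in H^{2m_ip-3}(F)$ be the class of Lemma \ref{transpotence} on the $i$-th factor.

\begin{lemma}\label{fiber}
The algebra map
\[
A'/(z_2^p,\ldots,z_l^p)\otimes\Lambda(\alpha_1,\ldots,\alpha_l)\to H^*(F)
\]
is bijective in degrees less than $N$ and injective in degree $N$.
\end{lemma}

\begin{proof}
Translate $F$ to the identity component. As $W$ is connected, this does not change the homotopy class of $F\to W$. The Hopf algebra $H_*(F)$ is free commutative on primitive classes. So $H^*(F)$ is a tensor product of exterior algebras and polynomial algebras truncated at height $p$. Its generators may be taken to be any classes restricting to a basis of the dual of the primitives.

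By \eqref{gens}, the primitives of degree at most $N$ are spanned by the following classes:
\begin{itemize}
\item $c_0$ and $c_0^p$ from the factors with $i\ge2$;
\item $c_1$ and $\beta c_1$ from every factor;
\item $\beta\kappa\beta c_1$ from the first factor, which has degree $N$.
\end{itemize}
Since $m_i<p$, the four families $c_0$, $c_0^p$, $c_1$, $\beta c_1$ occupy disjoint sets of degrees. By construction they pair nondegenerately with the $z_i$, $u_i$, $v_i$, $\alpha_i$ respectively. For the $u_i$ this uses that $F\to W$ is an H-map. Finally, $u_i^p$ and $v_i^p$ have degrees greater than $N$.
\end{proof}

\begin{lemma}\label{lift}
The class $f_i\in H^*(BG\times W)$ has a lift to $H^*(BG\times W,B\g_k)$ whose restriction to $H^*(W,F)$ is $\pm\delta\alpha_i$.
\end{lemma}

\begin{proof}
Let $K=\prod_{j=1}^lK(\F,2m_j)$, and let $\chi\colon\M/BG\to K$ classify the $x_j$. By Lemma \ref{relations}, the class $\iota_i^p-\sum_j\phi_{ij}\iota_j$ lifts to some $\zeta_i\in H^*(BG\times K,\M)$. The restriction of $\zeta_i$ to $H^*(K,\Omega G)$ lifts $\iota_i^p$. Such a lift is unique, as $H^{\mathrm{odd}}(\Omega G)=0$. It is therefore the pullback of $\zeta$ from the $i$-th factor.

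The adjoint of $\chi\circ\gamma$ is a map $B\g_k\to\Omega^2K$. Together with the evaluation $S^2\times\Omega^2K\to K$, the map $\gamma$ defines a map of pairs
\[
S^2\times(BG\times\Omega^2K,B\g_k)\to(BG\times K,\M).
\]
Pull back $-\zeta_i$ and take the slant product with $[S^2]$. The result lifts $\sum_j\phi_{ij}\sigma^2\iota_j$, and by Lemma \ref{transpotence} it restricts to $\pm\delta\alpha_i$ in $H^*(\Omega^2K,F)$.

The map $B\g_k\to\Omega^2K$ classifies $(k,z_2,\ldots,z_l)$, so it factors through $W$ up to homotopy. Pulling back to $(BG\times W,B\g_k)$ gives the required class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Theorem \ref{formal} provides $E_2$-maps $R\to C^*(BG)$ and $A'\to C^*(W)$ realizing the chosen classes. The first is an equivalence. It respects augmentations up to homotopy, since $R$ is built from $\F$ by $E_2$-cells of cohomological degree at least $4$ and so has only one augmentation. We obtain a homotopy commutative diagram of $E_2$-algebras
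\[
\begin{array}{ccccc}
A&\longrightarrow&C^*(BG\times W)&\longrightarrow&C^*(B\g_k)\\
\downarrow&&\downarrow&&\downarrow\\
A'&\longrightarrow&C^*(W)&\longrightarrow&C^*(F).
\end{array}
\]
Thus $C^*(B\g_k)$ is an associative algebra in the monoidal category of $A$-modules. By the Eilenberg--Moore theorem, its base change along $A\to A'$ is the algebra $C^*(F)$.

By Lemma \ref{relations}, the unit $A\to C^*(B\g_k)$ extends over the cone of multiplication by each $f_i$ and each $g_i$. For $f_i$ we use the null homotopy given by Lemma \ref{lift}, and for $g_i$ we use any null homotopy. The tensor product of these cones over $A$ is $\K_k$. Multiplying the extensions therefore gives a map of $A$-modules
\[
\Phi\colon\K_k\to C^*(B\g_k).
\]

Now apply $-\otimes_AA'=-\otimes_R\F$. The element $f_i$ becomes $0$ and $g_i$ becomes $z_i^p$, so
\[
H^*(\K_k\otimes_R\F)=A'/(z_2^p,\ldots,z_l^p)\otimes\Lambda(\rho_1,\ldots,\rho_l).
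\]
By Lemma \ref{lift}, the image of $\rho_i$ in $H^*(F)$ has coboundary $\pm\delta\alpha_i$ in $H^*(W,F)$. Since $H^{\mathrm{odd}}(W)=0$, this image is $\pm\alpha_i$. As $\Phi$ was defined by multiplication, it sends $f\rho_{i_1}\cdots\rho_{i_n}$ to $\pm f\alpha_{i_1}\cdots\alpha_{i_n}$ for every $f\in A'$.

Let $Z$ be the cone of $\Phi$. By Lemma \ref{fiber}, $Z\otimes_R\F$ has no cohomology below degree $N$. The cohomology of $Z$ is bounded below, and $R/\F$ is concentrated in degrees at least $4$. So the lowest nonzero cohomology groups of $Z$ and $Z\otimes_R\F$ agree. Hence $H^n(Z)=0$ for $n<N$, which proves the theorem.
\end{proof}

The following identifies the first possible differential in $\K_k$.

\begin{lemma}\label{nonzero}
If $n_l<p$, then $f_1=0$ in $A$ if and only if $l=1$ and $p\mid k$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. For the converse, restrict to a maximal torus, and write $y_1=\sum_{a,b}g_{ab}t_at_b$ with $(g_{ab})$ symmetric. This is the basic quadratic form on the coroot lattice. The primes dividing its discriminant divide the order $n_1\cdots n_l$ of the Weyl group. So the linear forms $\lambda_b=\partial y_1/\partial t_b$ are linearly independent over $\F$.

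From $\St^1y_1=2\sum g_{ab}t_a^pt_b$ we get $\partial(\St^1y_1)/\partial t_b=\lambda_b^p$. If $f_1=0$, then $\phi_{1j}=0$ for $j\ge2$ and $k\phi_{11}=0$. The chain rule then gives $\phi_{11}=\lambda_b^{p-1}$ for every $b$. This forces $l=1$ and $p\mid k$.
\end{proof}

\section{The mod-$p$ cohomology for $SU(2)$-gauge groups}

Let $G=SU(2)$, acting by conjugation on the pointed space $BG$. The induced action on $Y=\Omega^4BG$ commutes with the action of the little $4$-cubes, and $(Y_k)_{hG}\simeq B\g_k$ over $BG$. Since homotopy fixed points are lax symmetric monoidal,
\[
L=\bigoplus_{k\in\Z}L(Y_k)
\]
is an $E_4$-$\B$-algebra whose reduction is the $E_4$-algebra $C_*(Y)$. Its Bockstein spectral sequence $(E^r,d^r)$ is the direct sum of those of the $L(Y_k)$.

By \eqref{first}, the unit of $H^*(B\g_1)$ generates a summand $R/(y^r)$ with $r\le(p-1)/2$. So by Lemma \ref{read}, $d^rc_0$ is a nonzero class of degree $4r-1$. As $H_n(Y_1)=0$ for $0<n<2p-3$, we must have $r=(p-1)/2$. Thus there are $X,X'\in L(Y_1)$ with $dX=y^{(p-1)/2}X'$, whose reductions represent $c_0$ and a generator $a$ of $H_{2p-3}(Y_1)$.

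With $a_{j,s}$ as in Lemma \ref{newgens}, define
\[
x_{j,s}=c_j^{p^s},\qquad
w_{j,s}=\begin{cases}a_{j,s}&j,s\ge1,\\a_{s,j}&j=0\text{ or }s=0,\end{cases}\qquad
b_{j,s}=\beta\kappa w_{j,s}.
\]
Note that the indices are transposed in the second case. The degrees of these classes are $m$, $m+4e-1$ and $p(m+4e)-2$, where $m=m(j,s)$ and $e=e(j,s)$.

\begin{proposition}\label{differentials}
For all $j,s\ge0$,
\[
x_{j,s}\Rightarrow_{e(j,s)}w_{j,s}\qquad\text{and}\qquad x_{j,s}^{p-1}w_{j,s}\Rightarrow_{(p-1)e(j,s)}b_{j,s}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{Kudo} it suffices to prove the first assertion, and the case $j=s=0$ was shown above. Let $\psi\colon\Fr\to L$ send the generator to the class of $X'$. We also write $a$ for this generator, and $a_{j,s}=\kappa^s\xi^ja$ in $H_*(\Fr)$.

Choose the sign of $y$ so that $y=t^2$ on the maximal torus. All powers of $t$ below are even. The class $c_0$ bounds $t^{p-1}a$ up to sign. So by Lemma \ref{bounds}, $\pm x_{j,s}$ bounds
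\[
\eta_{j,s}=\kappa^s\xi^j(t^{p-1}a).
\]

On cochains $Q^{-i}$ is the Steenrod operation $\St^i$ \cite{May}. Hence
\[
\xi(t^n)=\St^{n-1}t^n=n\,t^{p(n-1)+1}.
\]
It follows that $\xi$ kills $p$-th powers in $H_*(\B)$, and that $\xi^j(t^{p-1})=-t^{(p-2)p^j+1}$ for $j\ge1$. Lemma \ref{Cartan} and induction on $j$ now give
\[
\xi^j(t^{p-1}a)=t^{(p-1)p^j}\xi^ja-t^{(p-2)p^j+1}\kappa^ja\qquad(j\ge1).
\]
Fix $n=j+s\ge1$. Applying powers of $\kappa$, we obtain
\begin{align*}
\eta_{0,n}&=t^{(p-1)p^n}a_{0,n},\\
\eta_{j,s}&=t^{(p-1)p^n}a_{j,s}-t^{(p-2)p^n+p^s}a_{0,n}\qquad(j\ge1).
\end{align*}
Therefore
\begin{align*}
\eta_{n,0}&=t^{(p-2)p^n+1}\bigl(-a_{0,n}+t^{p^n-1}a_{n,0}\bigr),\\
\eta_{j,s}-t^{p^s-1}\eta_{n,0}&=t^{(p-1)p^n}\bigl(a_{j,s}-t^{p^s-1}a_{n,0}\bigr)\qquad(j,s\ge1),\\
\eta_{0,n}+t^{p^n-1}\eta_{n,0}&=t^{p^{n+1}-1}a_{n,0}.
\end{align*}
Up to sign, the left sides are bounded by $x_{n,0}$, $x_{j,s}$ and $x_{0,n}$ respectively. In each case the right side is $y^e$ times a class whose image under $\psi$ reduces to $\pm w$, for the corresponding indices.
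\end{proof}

These differentials determine the whole spectral sequence.

\begin{proposition}\label{pages}
The page $E^r$ for $L(Y_k)$ has the Poincar\'e series $\Pi_r$ given in \eqref{Pi}.
\end{proposition}

\begin{proof}
Fix $n\ge0$. For each $(j,s)$, drop the indices from $x,w,b,e$, and define a subspace of $H_*(Y)$ by
\[
V^r_{j,s}=\begin{cases}
\F\{1,x,\ldots,x^{p-1}\}\otimes\Lambda(w)\otimes\F[b]&r\le e,\\
\Lambda(x^{p-1}w)\otimes\F[b]&e<r\le(p-1)e,\\
\F&r>(p-1)e.
\end{cases}
\]
When $j=0$ and $s\ge n$, omit the factor $\F\{1,x,\ldots,x^{p-1}\}$. We claim that for $r\le e(0,n)$, multiplication induces an isomorphism
\begin{equation}\label{page}
\F[c_0^{\pm p^n}]\otimes\bigotimes_{j,s\ge0}V^r_{j,s}\xrightarrow{\ \cong\ }E^r.
\end{equation}

For $r=1$ this follows from Lemma \ref{newgens}, by writing the exponents of the $c_j$ in base $p$. Suppose it holds for some $r<e(0,n)$. By Proposition \ref{differentials} and the Leibniz rule, $d^r$ vanishes on $c_0^{\pm p^n}$. It also vanishes on $V^r_{j,s}$, except for the following differentials, given up to nonzero scalars:
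\[
d^e(x^ib^u)=i\,x^{i-1}wb^u,\qquad d^{(p-1)e}(x^{p-1}wb^u)=b^{u+1}.
\]
Neither exception occurs when $j=0$ and $s\ge n$, since then $r<e$. So each $V^r_{j,s}$ is a subcomplex with homology $V^{r+1}_{j,s}$. The K\"unneth theorem gives \eqref{page} for $r+1$, proving the claim.

Given $r$, now take the least $n$ with $r\le e(0,n)$. Then $2r>p^n$. The classes $x_{j,s}$ and $w_{j,s}$ lie in the component $p^{j+s}$, while $x_{j,s}^{p-1}w_{j,s}$ and $b_{j,s}$ lie in the component $p^{j+s+1}$. Since $2e(j,s)<p^{j+s+1}$, we have $j+s\ge n$ if $r\le e(j,s)$, and $j+s+1\ge n$ if $r\le(p-1)e(j,s)$. Thus every $V^r_{j,s}$ is supported on components divisible by $p^n$.

By \eqref{page}, the $k$-th component of $E^r$ is therefore zero if $p^n\nmid k$. If $p^n\mid k$, it is isomorphic to $\bigotimes V^r_{j,s}$ as a graded vector space. The condition $p^n\mid k$ is equivalent to $r\le e(0,\nu(k))=h(k)$.

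Finally, $V^r_{j,s}$ has Poincar\'e series $\pi^r_{j,s}$. For $j=0$ this uses that $|x_{0,s}|=0$, and that $r\le e(0,s)$ exactly when $s\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SU2}]
Combine Proposition \ref{pages} with Lemma \ref{read}. If $k\ne0$ then $\lim_r\Pi_r=0$. If $k=0$ then $\lim_r\Pi_r=1$, because each factor $\pi^r_{j,s}$ is eventually $1$ and only finitely many factors affect a given degree.
\end{proof}

Adding up the Poincar\'e series of the cyclic summands gives
\begin{equation}\label{series}
P_q(B\g_k)=P_q(BG)\,P_q(\Omega^3S^3\langle3\rangle)-\frac{1+q}{1-q^4}\sum_{r\ge1}q^{4r-1}\mu_r(q).
\end{equation}
The last term, which has nonnegative coefficients, is the correction to \eqref{claim}.

\begin{proof}[Proof of Corollary \ref{valuation}]
The constant term of $\mu_r$ is $1$ if $r=h(k)$ and is $0$ otherwise. So the unit generates a summand $R/(y^{h(k)})$, or $R$ if $k=0$. This is the first assertion.

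The series \eqref{series} depends only on $\nu(k)$. Suppose $\nu(k)<\nu(k')$. Then the series $\mu_r$ for $k$ and $k'$ agree for $r<h(k)$, and they have different constant terms for $r=h(k)$. By \eqref{series}, the Betti numbers differ in degree $4h(k)-1=2p^{\nu(k)+1}-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{failure}]
Let $G$ be arbitrary with $n_l<p$. In degrees at most $2p-3$, the complex $\K_k$ has the same dimensions as $H^*(BG)\otimes H^*(F)$, by Lemma \ref{fiber}. In this range its odd part is spanned by $\rho_1$, of degree $2p-3$. If $l\ge2$ or $p\nmid k$, then $d\rho_1\ne0$ by Lemma \ref{nonzero}. So by Theorem \ref{general}, the two sides of \eqref{claim} first differ in degree $2p-3$.

Now let $G=SU(2)$ and $p\mid k$. Then $\K_k$ has zero differential, so the two sides agree below degree $2p(p-1)-2$ by Theorem \ref{general} and Lemma \ref{fiber}. Take $r=(p-1)^2/2$, which is less than $h(k)$. The term $q^{2p-3}$ occurs in $\Pi_r$ but not in $\Pi_{r+1}$, and $2p-3<4r-1$. Hence $\mu_{r,2p-3}=1$. By \eqref{series}, the two sides differ in degree $(2p-3)+(4r-1)=2p(p-1)-2$.
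\end{proof}

\begin{thebibliography}{GKR}

\bibitem[AB]{AB} M.F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983), 523--615.

\bibitem[BR]{BR} R.R. Bruner and J. Rognes, Differentials in the homological homotopy fixed point spectral sequence, \emph{Algebr. Geom. Topol.} \textbf{5} (2005), 653--690.

\bibitem[C]{C} Y. Choi, Homology of the classifying space of $Sp(n)$ gauge groups, \emph{Israel J. Math.} \textbf{151} (2006), 167--177.

\bibitem[CLM]{CLM} F.R. Cohen, T.J. Lada and J.P. May, \emph{The Homology of Iterated Loop Spaces}, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem[GKR]{GKR} S. Galatius, A. Kupers and O. Randal-Williams, Cellular $E_k$-algebras, arXiv:1805.07184.

\bibitem[G]{G} D.H. Gottlieb, Applications of bundle map theory, \emph{Trans. Amer. Math. Soc.} \textbf{171} (1972), 23--50.

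\bibitem[H]{H} G. Horel, $E_2$-formality via obstruction theory, arXiv:2407.16236.

\bibitem[Ka]{Ka} M. Kameko, Torsion in classifying spaces of gauge groups, arXiv:2401.00199.

\bibitem[KT]{KT} D. Kishimoto and S. Theriault, The mod-$p$ homology of the classifying spaces of certain gauge groups, arXiv:1810.04771.

\bibitem[Ma]{Ma} G. Masbaum, On the cohomology of the classifying space of the gauge group over some 4-complexes, \emph{Bull. Soc. Math. France} \textbf{119} (1991), 1--31.

\bibitem[May]{May} J.P. May, A general algebraic approach to Steenrod operations, in \emph{The Steenrod Algebra and its Applications}, Lecture Notes in Math. \textbf{168}, Springer, 1970, 153--231.

\bibitem[Mi]{Mi} Y. Minowa, On the cohomology of the classifying spaces of $SO(n)$-gauge groups over $S^2$, arXiv:2304.08702.

\bibitem[P]{P} D.V. Phuc, Low-degree mod 2 cohomology of classifying spaces of $G_2$-gauge groups, arXiv:2512.12195.

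\bibitem[Ta]{Ta} M. Takeda, Cohomology of the classifying spaces of $U(n)$-gauge groups over the 2-sphere, arXiv:1908.04448.

\bibitem[Th]{Th} S. Theriault, Homotopy decompositions of the classifying spaces of pointed gauge groups, \emph{Pacific J. Math.} \textbf{300} (2019), no. 1.

\bibitem[Tk]{Tk} S. Tsukuda, Comparing the homotopy types of the components of $\map(S^4,BSU(2))$, \emph{J. Pure Appl. Algebra} \textbf{161} (2001), 235--243.

\bibitem[Ty]{Ty} M. Tsutaya, A note on homotopy types of connected components of $\map(S^4,BSU(2))$, arXiv:1101.4278.

\bibitem[W]{W} W.S. Wilson, The $\Omega$-spectrum for Brown--Peterson cohomology. Part I, \emph{Comment. Math. Helv.} \textbf{48} (1973), 45--55.

\end{thebibliography}

\end{document}
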